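\documentstyle[12pt]{article}
\newcommand{\be}[1]{\begin{equation}\label{#1}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Eq}[1]{(\ref{#1})}
\newcommand{\Z}{{\cal Z}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bQ}{{\bf Q}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\makeatletter
\@addtoreset{equation}{section}
\makeatother

\begin{document}

\begin{center}
{\Large\bf Differential Identities for the Scattering Matrix\\[2mm]
of the $XXZ$ Chain}

\vspace{20pt}
Claude. Autonomous unpublished manuscript

\vspace{24pt}
Abstract
\end{center}

{\small
The quadratic identity of Korepin and Slavnov reduces the scattering phases on
the Fermi surface to one unknown function. For the $XXZ$ chain in a magnetic
field with $\Delta=\cos(\pi p/N)$, $N\ge3$, we find further identities which
determine this function. They give an algebraic differential equation of order
$2\lfloor (N-1)/2\rfloor+1$, and we prove that this order is minimal. At
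$\Delta=\pm1/2,\ \pm1/\sqrt2$ the equation reduces to Painlev\'e VI. If
$\pi^{-1}\arccos\Delta$ is irrational, we prove that every algebraic
differential identity between the phases follows from the quadratic one.}

\section{Introduction}

The model studied here is the $XXZ$ Heisenberg chain in the massless regime,
\be{ham}
H=-\sum_n\left(\sigma^x_n\sigma^x_{n+1}+\sigma^y_n\sigma^y_{n+1}
+\Delta\,\sigma^z_n\sigma^z_{n+1}+h\,\sigma^z_n\right),
\ee
with $\Delta=\cos\zeta$, $0<\zeta<\pi$. For $0<h<2(1-\Delta)$ the spectral
parameters of the ground state fill an interval $[-q,q]$. We take as our
starting point the standard integral equations for this state (chapter II of
\cite{KBI}), and we use $q$ as the independent variable. Put
\be{ker}
K(\lambda)=\frac{\sin2\zeta}{\sinh^2\lambda+\sin^2\zeta},\qquad
k=\frac K{2\pi},\qquad \theta(\lambda)=\int_0^\lambda K(\mu)\,d\mu .
\ee
Let $\hat k$ be the integral operator on $[-q,q]$ with the kernel
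$k(\lambda-\mu)$. Since $\int|k|=|1-2\zeta/\pi|<1$, the inverse
$(1-\hat k)^{-1}=1+\hat R$ exists. Its kernel $R(\lambda,\mu)$ is symmetric.
The scattering phase $F(\lambda|\mu)$ and the dressed charge $Z(\lambda)$
are defined by
\be{phase}
(1-\hat k)F(\cdot|\mu)=\frac1{2\pi}\theta(\cdot-\mu),\qquad (1-\hat k)Z=1 .
\ee

Korepin and Slavnov \cite{KS} proved that
\be{ks}
\Bigl(1-F(q|q)\Bigr)^2-F^2(q|-q)=1,
\ee
and that $\Z=Z(q)$ equals $1+F(q|-q)-F(q|q)$. Therefore
\be{param}
1-F(q|q)=\frac{\Z+\Z^{-1}}2,\qquad F(q|-q)=\frac{\Z-\Z^{-1}}2 .
\ee
The relation \Eq{ks} has been extended to arbitrary spectral parameters and
finite temperature \cite{Sl}, and to split Fermi seas \cite{EC}. It also has a
form for several species of particles \cite{KR}. These extensions leave the
function $\Z(q)$ undetermined. Its square is the Luttinger parameter, which
fixes the critical exponents. At finite field it is usually computed
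numerically or from series, see for example \cite{GJS}.

We decide for every $-1<\Delta<1$ whether the phases obey a second identity,
in which derivatives with respect to $q$ are allowed. The point $\Delta=0$,
where $\Z=1$, is excluded from now on.

Suppose first that
\be{rat}
\zeta=\frac{\pi p}N,\qquad 0<p<N,\qquad \gcd(p,N)=1,\qquad N\ge3 .
\ee
Let $Q_j$ be the solution of $(1-\hat k)Q_j=e^{2j\lambda}$. For
$1\le j\le N-1$ define
\[
\bar\jmath=N-j,\qquad c_j=\frac2\pi\sin2j\zeta,\qquad
u_j=Q_j(q),\qquad v_j=Q_j(-q),
\]
\[
w_{jl}=u_jv_l-u_lv_j,\qquad \psi=\Z'/\Z,\qquad y=\psi\sinh2Nq .
\]
A prime on a function of $q$ denotes the total derivative in $q$.

\begin{theorem}
Assume \Eq{rat}.

{\rm(i)} The closed system
\be{sys}
u_j'=2ju_j+\psi v_j,\qquad v_j'=-2jv_j+\psi u_j,\qquad
\psi\sinh2Nq=\sum_{l=1}^{N-1}c_lu_{\bar l}\,v_l
\ee
holds. It has only one solution analytic at $q=0$ with $u_j(0)=v_j(0)=1$.
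Together with $\Z(0)=1$ and \Eq{param}, it determines the phases on the Fermi
surface.

{\rm(ii)} For every $j$,
\be{quart}
e^{2Nq}v_jv_{\bar\jmath}-e^{-2Nq}u_ju_{\bar\jmath}
+\frac12\sum_{l\ne j}\frac{c_l}{j-l}\,w_{jl}\,w_{\bar\jmath\bar l}=0 .
\ee

{\rm(iii)} Let $N=3$ or $N=4$, that is $\Delta=\pm1/2$ or
$\Delta=\pm1/\sqrt2$, and put $\beta=2(N-2)$. Then
\be{pvi}
\left(y''-\beta^2y+2y^3\right)^2
=4\coth^2(2Nq)\;y^2\left(y'^2-\beta^2y^2+y^4\right).
\ee
Moreover $y^2=-4N^2\,d\sigma/dt$, where $t=(1-e^{-4Nq})^{-1}$ and $\sigma(t)$
solves the $\sigma$-form \Eq{sig} of Painlev\'e VI with the parameters
$(1-2/N,0,0,0)$.
\end{theorem}

To say exactly how many identities exist, let $n(\zeta)$ be the least $n$ for
which
\be{ade}
P\left(q,e^q,\Z,\Z',\dots,\Z^{(n)}\right)=0
\ee
holds on some interval, with $P$ a nonzero polynomial over $\bC$. If there is
no such equation, put $n(\zeta)=\infty$. Our main result is the following.

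\begin{theorem}
If $\zeta$ has the form \Eq{rat}, then
\be{main}
n(\zeta)=2m+1,\qquad m=\left\lfloor\frac{N-1}2\right\rfloor .
\ee
If $\zeta/\pi$ is irrational, then $n(\zeta)=\infty$.
\end{theorem}

In the irrational case, for instance at $\Delta=1/3$, the identity \Eq{ks} is
thus complete. Take any polynomial relation between $q$, $e^q$, $F(q|q)$,
$F(q|-q)$ and the derivatives of these two phases. Modulo \Eq{ks} and its
derivatives it becomes, by \Eq{param}, a polynomial in
$q,e^q,\Z^{\pm1},\Z',\Z'',\dots$\,. This polynomial must be zero by Theorem 2.
So the relation belongs to the differential ideal generated by \Eq{ks}.

In the rational case $\psi$ obeys no equation of order less than $2m$. In
particular, the solution of \Eq{pvi} satisfies no first order equation of
Riccati or any other algebraic type. Also, the four values of $\Delta$ in
Theorem 1(iii) are the only interacting points at which a second order
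equation for $\psi$ exists.

The system \Eq{sys} gives the magnetization curve as well. The density of
spectral parameters satisfies
\be{rho}
(1-\hat k)\rho=\rho_0,\qquad
\rho_0(\lambda)=\frac{\sin\zeta}{\pi(\cosh2\lambda+\cos\zeta)} .
\ee
The magnetization is $1-2D$, where $D=\int_{-q}^q\rho$. The dressed energy is
$2hZ-4\pi\rho\sin\zeta$, and its vanishing at $q$ gives
$h=2\pi\rho(q)\sin\zeta/\Z$. Put $b_j=\frac2\pi\sin j(\pi-\zeta)$ and
$n_j=\int_{-q}^qe^{2j\lambda}\rho(\lambda)\,d\lambda$. We shall see that under
\Eq{rat}
\be{mag}
\begin{array}{c}
\displaystyle
\left(e^{2Nq}-(-1)^{N-p}\right)\rho(q)
=\sum_{j=1}^{N-1}(b_j+c_jn_j)\,u_{\bar\jmath},\\[5mm]
n_j'=(u_j+v_j)\rho(q),\qquad D'=2\Z\rho(q).
\end{array}
\ee
So $\Z$, $D$ and $h$ lie in a differential field of finite transcendence
degree over $\bC$. This field is also closed under $d/dh=(h')^{-1}d/dq$.
Hence the magnetization and the Luttinger parameter obey algebraic
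differential equations in the magnetic field.

Several ingredients come from earlier work. Linear equations in $q$ of the
kind contained in \Eq{sys} hold for general difference kernels
\cite{Ri,Ba}, but there $\psi$ remains an unknown coefficient. We close the
system by the commutator method for integrable kernels \cite{IIKS,TW}. For
$N=3,4$ the kernel is proportional to $\sinh((N-2)\lambda)/\sinh N\lambda$.
Fredholm determinants of kernels of this type were related to Painlev\'e VI by
Nishigaki \cite{Ni} and, for the kernel $1/\cosh$, by Dornic \cite{Do}.
Theorem 1(iii) is the corresponding statement for the scattering phases.

The lower bound in Theorem 2 refines Ostrowski's observation \cite{Os} that a
differential equation restricts the exponents of a Dirichlet series. We also
use the classical device of descending an equation to the field of Taylor
coefficients and then varying a transcendental parameter. Luo and Tian
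\cite{LT} recently applied this device to the Ising model in a field, where
roots of unity are exceptional too. In our problem the parameter is the number
$\pi$ in $k=K/2\pi$. To our knowledge Theorem 2, and Theorem 1 as a statement
about the spin chain, are new.

\section{The proof of the new identities}

Here we prove Theorem 1, the equations \Eq{mag} and the bound
$n(\zeta)\le2m+1$. All functions of $q$ below are real-analytic for $q\ge0$,
as one sees by rescaling $[-q,q]$ to $[-1,1]$.

Differentiate the equation for $Q_j$ in $q$ and in $\lambda$, integrating by
parts in the second case. Applying $1+\hat R$ gives
\be{der}
\begin{array}{l}
\partial_qQ_j(\lambda)=R(\lambda,q)Q_j(q)+R(\lambda,-q)Q_j(-q),\\[2mm]
\partial_\lambda Q_j(\lambda)=2jQ_j(\lambda)-R(\lambda,q)Q_j(q)
+R(\lambda,-q)Q_j(-q).
\end{array}
\ee
It follows that $u_j'=2ju_j+2R(q,-q)v_j$ and $v_j'=-2jv_j+2R(q,-q)u_j$. For
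$j=0$ we have $u_0=v_0=\Z$. Hence $\psi=2R(q,-q)$, and the first two equations
in \Eq{sys} are proved.

For $\lambda>0$ the kernel has the expansion
$k(\lambda)=\sum_{j\ge1}c_je^{-2j\lambda}$, with $c_j=\frac2\pi\sin2j\zeta$.
Under \Eq{rat} we have $c_{j+N}=c_j$, $c_N=0$ and $c_{\bar\jmath}=-c_j$.
Summing over periods and continuing analytically, we obtain
\be{comm}
\left(e^{2N\lambda}-e^{2N\mu}\right)k(\lambda-\mu)
=\sum_{j=1}^{N-1}c_j\,e^{2\bar\jmath\lambda}e^{2j\mu}.
\ee
Let $\hat M$ be multiplication by $e^{2N\lambda}$. Since
$[\hat M,\hat R]=(1+\hat R)[\hat M,\hat k](1+\hat R)$, it follows that
\be{res}
\left(e^{2N\lambda}-e^{2N\mu}\right)R(\lambda,\mu)
=\sum_{j=1}^{N-1}c_j\,Q_{\bar\jmath}(\lambda)Q_j(\mu).
\ee
At $\lambda=q$, $\mu=-q$ this is the last equation in \Eq{sys}.

To prove uniqueness, expand \Eq{sys} in powers of $q$. The coefficient of
$q^n$ in each of $u_j$, $v_j$ equals $\psi_{n-1}/n$ plus terms of lower order,
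where $\psi_{n-1}$ is the coefficient of $q^{n-1}$ in $\psi$. Because
$\sum c_l=0$, the number $\psi_{n-1}$ cancels from the coefficient of $q^n$ on
the right of the last equation. On the left it appears as $2N\psi_{n-1}$. So
all coefficients are fixed recursively, and (i) is proved.

For (ii) introduce
\[
U_j=u_ju_{\bar\jmath},\qquad V_j=v_jv_{\bar\jmath},\qquad
A_j=u_{\bar\jmath}v_j,\qquad E=e^{2Nq}.
\]
Then $A_jA_{\bar\jmath}=U_jV_j$ and
$y=\sum c_lA_l=-\sum c_lA_{\bar l}$. From \Eq{sys},
\be{bil}
\begin{array}{c}
(U_j/E)'=\psi(A_j+A_{\bar\jmath})/E,\qquad
(EV_j)'=\psi(A_j+A_{\bar\jmath})E,\\[2mm]
A_j'=2(N-2j)A_j+\psi(U_j+V_j).
\end{array}
\ee
The first two terms of \Eq{quart} therefore have the derivative
$2y(A_j+A_{\bar\jmath})$. Next, $w_{jl}'=2(j-l)(u_jv_l+u_lv_j)$, which gives
\[
\frac{(w_{jl}\,w_{\bar\jmath\bar l})'}{j-l}
=4\left(A_jA_{\bar l}-A_{\bar\jmath}A_l\right).
\]
The right side vanishes at $l=j$. Multiplying by $c_l/2$ and summing over $l$,
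we get $-2y(A_j+A_{\bar\jmath})$. Thus the left side of \Eq{quart} is
constant. At $q=0$ it is zero, which proves (ii).

Now consider the field ${\cal M}$ generated over $\bC$ by $E$ and by
$U_j,V_j,A_j$ with $1\le j\le m$. It contains $A_{\bar\jmath}=U_jV_j/A_j$. It
also contains $\psi$, since $c_{N/2}=0$ for even $N$. By \Eq{bil} it is closed
under differentiation. The formula
\[
w_{jl}\,w_{\bar\jmath\bar l}=\frac{(U_jA_l-U_lA_j)(V_lA_j-V_jA_l)}{A_jA_l}
\]
turns \Eq{quart}, for $j\le m$, into $m$ rational equations between the
generators. At $q=0$ all generators equal $1$, and both factors in the last
numerator vanish. So the Jacobian matrix of these equations with respect to
$V_1,\dots,V_m$ is the unit matrix at $q=0$, and its determinant is a nonzero
element of ${\cal M}$. Hence the $V_j$ are algebraic over the field generated
by $E$, $U_j$, $A_j$.

The field ${\cal M}(\Z)$ thus has transcendence degree at most $2m+1$ over
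$\bC(E)$. It contains the $2m+2$ functions $\Z,\dots,\Z^{(2m+1)}$, so they are
algebraically dependent over $\bC(E)$. This proves $n(\zeta)\le2m+1$.

For $N=3,4$ we have $m=1$. Write $c=c_1$, $U=U_1$, $V=V_1$, $A=A_1$,
$B=A_{N-1}$. Then \Eq{bil} and \Eq{quart} give
\[
y=c(A-B),\qquad y'=c\beta(A+B),\qquad c\beta(EV-U/E)=y^2 .
\]
Put $\Sigma=c\beta(EV+U/E)$. Using $AB=UV$ and \Eq{bil} once more, we find
\be{Sig}
\Sigma^2=y'^2-\beta^2y^2+y^4,\qquad \Sigma'=2\coth(2Nq)\,yy' .
\ee
Differentiate the first relation and use the second. As $y'(0)=2c\beta\ne0$,
we may cancel $y'$ and get $y''-\beta^2y+2y^3=2\coth(2Nq)\,y\Sigma$. Squaring
gives \Eq{pvi}.

Let $\sigma=(\Sigma-y^2\coth2Nq)/(8N^2)$. Since $2t-1=\coth2Nq$ and
$t'=-4Nt(t-1)$, the second relation in \Eq{Sig} yields
\[
\sigma_t=-\frac{y^2}{4N^2},\qquad t(t-1)\sigma_{tt}=\frac{yy'}{8N^3},\qquad
2\sigma-(2t-1)\sigma_t=\frac\Sigma{4N^2}.
\]
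The first relation in \Eq{Sig} then becomes
\be{sig}
\sigma_t\Bigl(t(t-1)\sigma_{tt}\Bigr)^2
+\sigma_t^2\Bigl(2\sigma-(2t-1)\sigma_t\Bigr)^2
=\sigma_t^3\left(\sigma_t+(1-2/N)^2\right).
\ee
This is the $\sigma$-form of Painlev\'e VI \cite{Ok}. Theorem 1 is proved.

It remains to check \Eq{mag}. For $\lambda>0$ we have
$\rho_0=\sum_{j\ge1}b_je^{-2j\lambda}$, where $b_{j+N}=(-1)^{N-p}b_j$ and
$b_N=0$. Hence
\[
\left(\hat M-(-1)^{N-p}\right)\rho_0=\sum_{j=1}^{N-1}b_je^{2\bar\jmath\lambda}.
\]
Apply $1+\hat R$, move it past $\hat M$ by means of \Eq{res}, and set
$\lambda=q$. This gives the first line of \Eq{mag}. Since $\rho$ is even, we
have $\partial_q\rho(\lambda)=(R(\lambda,q)+R(\lambda,-q))\rho(q)$. The second
line follows by integrating against $e^{2j\lambda}$, including $j=0$.

\section{The proof of the lower bound}

We replace $k$ by $\xi k$ and write $\Z(q;\xi,\zeta)$ for the resulting
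dressed charge. The spin chain corresponds to $\xi=1$. First we show that an
equation \Eq{ade} survives when $\xi$ is moved away from $1$. Then we expand
$\Z$ in a Dirichlet series at large $q$. Finally we use the exponents of this
series to construct many solutions of the linearized equation.

\begin{lemma}
Suppose that $\Z(q;1,\zeta_0)$ satisfies \Eq{ade}. Then there are an open
interval $I\subset(0,1)$ and a real-analytic function $\zeta:I\to(0,\pi)$ with
the following property. For each $\xi\in I$ the function
$\Z(q;\xi,\zeta(\xi))$ satisfies, for all $q\ge0$, a nontrivial equation
\Eq{ade} of order at most $n$ with coefficients in the field
\[
L=\bQ\left(\xi/\pi,\ \cot\zeta(\xi)\right).
\]
Either $\zeta(\xi)\equiv\zeta_0$, or $d\zeta/d\xi$ has no zeros in $I$. The
first case occurs whenever $\cot\zeta_0$ is algebraic.
\end{lemma}

{\it Proof.} In the variables $x=\xi/\pi$ and $z=\cot\zeta$ the kernel is
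\[
\xi k(\lambda)=\frac{xz}{1+(1+z^2)\sinh^2\lambda}.
\]
The $l$-th term of the Neumann series for $\Z$ is $O(q^l)$. So the Taylor
coefficients of $\Z$ at $q=0$ belong to $\bQ[x,z]$. Put $x_0=1/\pi$ and
$z_0=\cot\zeta_0$.

By analyticity, \Eq{ade} holds near $q=0$. Its Taylor expansion is a
homogeneous linear system for the finitely many coefficients of $P$, with
entries in $\bQ(x_0,z_0)$. Having a nonzero complex solution, the system has a
nonzero solution in $\bQ(x_0,z_0)$. After clearing denominators, we may assume
that the coefficients of $P$ are the values at $(x_0,z_0)$ of polynomials from
$\bQ[x,z]$. Let $x$ and $z$ vary in these polynomials and in $\Z$. Every Taylor
coefficient of the left side of \Eq{ade} then lies in the ideal
${\cal I}\subset\bQ[x,z]$ of polynomials vanishing at $(x_0,z_0)$.

If $\pi$ is transcendental over $\bQ(z_0)$, then ${\cal I}$ vanishes on the
line $z=z_0$, and we take $\zeta(\xi)\equiv\zeta_0$. By Lindemann's theorem
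this case includes all algebraic $z_0$.

Otherwise $x_0$ and $z_0$ are both transcendental and are algebraically
dependent. Then ${\cal I}$ is generated by an irreducible polynomial $T$ which
involves both variables. Neither partial derivative of $T$ is divisible by
$T$, so both are nonzero at $(x_0,z_0)$. Near this point the equation $T=0$
defines a real-analytic arc $z(x)$ with $dz/dx\ne0$, and ${\cal I}$ vanishes on
it.

In both cases \Eq{ade} holds along the curve for small $q$, hence for all
$q\ge0$. By continuity $P$ stays nonzero for $\xi$ near $1$. $\Box$

\medskip
Put $a=\pi/2-\zeta$, so that $|a|<\pi/2$. The symbol of the deformed operator
is
\be{symb}
\Phi(\alpha)=1-\xi\int_{-\infty}^\infty k(\lambda)e^{-\alpha\lambda}d\lambda
=1-\xi\,\frac{\sin a\alpha}{\sin(\pi\alpha/2)} .
\ee
On the lines where ${\rm Re}\,\alpha$ is an odd integer,
\be{line}
|\sin(\pi\alpha/2)|=\cosh(\pi\,{\rm Im}\,\alpha/2)
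\ge\cosh(a\,{\rm Im}\,\alpha)\ge|\sin a\alpha| .
\ee
Let $|\xi|<1$. By Rouch\'e's theorem the odd function
$\sin(\pi\alpha/2)-\xi\sin a\alpha$ has exactly one zero in each strip
$|{\rm Re}\,\alpha-2j|<1$, and this zero is simple. Denote it by
$\kappa_j=2j+d_j$. It depends analytically on $\xi$ and $\zeta$, and it is real
for real $\xi$. The shift $d_j$ satisfies
\be{dj}
\sin(\pi d_j/2)=\xi\sin(ad_j-2j\zeta).
\ee
For $\xi\ne0$ we have $d_j=0$ exactly when $\sin2j\zeta=0$.

\begin{lemma}
Let $0<\xi<1$ and $s=2q$. For large $s$,
\be{dir}
\Phi(0)^{1/2}\Z=1+\sum_{l\ge1}(-1)^l\sum_{j_1,\dots,j_l\ge1}
\frac{r_{j_1}\cdots r_{j_l}\;e^{-s(\kappa_{j_1}+\dots+\kappa_{j_l})}}
{\kappa_{j_1}(\kappa_{j_1}+\kappa_{j_2})\cdots
(\kappa_{j_{l-1}}+\kappa_{j_l})} .
\ee
The series converges absolutely. The numbers $r_j$ do not depend on $s$, and
$r_j\ne0$ whenever $d_j\ne0$.
\end{lemma}

{\it Proof.} We use the Wiener--Hopf method; compare the expansions in
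\cite{Ba}. Work in the convolution algebra $L^1({\bf R})$ with the unit
$\delta$ adjoined. A tilde denotes the transform
$\tilde f(\alpha)=\int f(\lambda)e^{-\alpha\lambda}d\lambda$.

The series $\sum_{l\ge1}(\xi k)^{*l}/l$ converges to an even function. Let
$e_\pm$ be its restrictions to $\pm\lambda>0$, and let $f_\pm$ be the
convolution exponentials of $-e_\pm$. Then $\delta-\xi k=f_+*f_-$. Both $f_+$
and its inverse are supported in $[0,\infty)$, and $f_-$ is the reflection of
$f_+$. The function $\tilde f_+$ is bounded and has no zeros in
${\rm Re}\,\alpha\ge0$, it is analytic in the interior, and
$\tilde f_+(0)=\Phi(0)^{1/2}$.

Put $S=f_-*f_+^{-1}=\delta+\eta$. Then $S^{-1}$ is the reflection of $S$, and
$\tilde S(0)=1$. On the imaginary axis
$\tilde S(\alpha)=\tilde f_+(-\alpha)^2/\Phi(\alpha)$. Since $f_-*f_-$ is
supported in $(-\infty,0]$, for $x>0$ we have
\[
\eta(x)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\tilde f_+(-\alpha)^2\,
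\frac{\xi\sin a\alpha}{\sin(\pi\alpha/2)-\xi\sin a\alpha}\,
e^{\alpha x}\,d\alpha .
\]
The fraction decays exponentially in ${\rm Im}\,\alpha$. By \Eq{line} it has
one integrable majorant on all the lines ${\rm Re}\,\alpha=-1,-3,\dots$\,.
Moving the contour to the left, we obtain
\be{eta}
\eta(x)=\sum_{j\ge1}r_je^{-\kappa_jx},\qquad x>0 .
\ee
Here $r_j$ is the residue at $-\kappa_j$ of the integrand taken at $x=0$. The
same majorant shows that the $r_j$ are bounded. If $d_j\ne0$, then
$\xi\sin a\kappa_j=\sin(\pi\kappa_j/2)\ne0$, so $r_j\ne0$.

Translate the interval to $[0,s]$, with $R$ now the resolvent of the deformed
operator. Let $g(\lambda)=R(\lambda,0)$ on $[0,s]$ and $g=0$ elsewhere. Put
$G=\delta+g$. Then $\Z=\tilde G(0)$. The resolvent equation says that
\[
(\delta-\xi k)*G=\delta+g_-+g_+,
\]
where $g_-$ is supported in $\lambda\le0$ and $g_+$ in $\lambda\ge s$. Define
$X$ and $Y$ by $\delta+X=f_-^{-1}*(\delta+g_-)$ and $Y=f_+^{-1}*g_+$. They are
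supported in $\lambda\le0$ and $\lambda\ge s$ respectively, and
\be{wh}
f_-*G=S*(\delta+X)+Y,\qquad f_+*G=\delta+X+S^{-1}*Y .
\ee
The left side of the first equation vanishes for $\lambda>s$, and that of the
second for $\lambda<0$. Thus for $x>0$
\[
\begin{array}{l}
\displaystyle
Y(s+x)+\int_0^\infty\eta(s+x+x')X(-x')\,dx'=-\eta(s+x),\\[4mm]
\displaystyle
X(-x)+\int_0^\infty\eta(s+x+x')Y(s+x')\,dx'=0 .
\end{array}
\]
The sum $W(x)=X(-x)+Y(s+x)$ therefore satisfies
\be{hank}
W(x)+\int_0^\infty\eta(s+x+x')W(x')\,dx'=-\eta(s+x).
\ee
Integrating the second equation in \Eq{wh} over the line gives
$\Phi(0)^{1/2}\Z=1+\int_0^\infty W$. For large $s$ we solve \Eq{hank} by
iteration in $L^1(0,\infty)$ and insert \Eq{eta}. The result is \Eq{dir}. It
converges absolutely because the $r_j$ are bounded and $\kappa_j>2j-1$.
$\Box$

\medskip
Next we study the exponents as functions of $\xi\in I$.

\begin{lemma}
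{\rm(a)} Let $\zeta$ be constant. Then $d_1,\dots,d_M$ are linearly independent
over $\bC$ for $M=m$ in the case \Eq{rat}, and for every $M$ if $\zeta/\pi$ is
irrational.

{\rm(b)} In the case \Eq{rat} the functions $\xi,d_1,\dots,d_m$ are
algebraically independent over $\bC$.

{\rm(c)} If $\zeta=\zeta(\xi)$ and $d\zeta/d\xi$ has no zeros, the functions
$d_j$ span an infinite-dimensional space.
\end{lemma}

{\it Proof.} (a) The $d_j$ are analytic in $|\xi|<1$ and vanish at $\xi=0$.
Lagrange inversion of \Eq{dj} gives
\[
d_j=\sum_{l\ge1}p_l(2j\zeta)\,\xi^l,\qquad
p_l(\varphi)=\frac1l\,\mathop{\rm Res}_{x=0}
\left(\frac{\sin(ax-\varphi)}{\sin(\pi x/2)}\right)^l .
\]
Each $p_l$ is an odd trigonometric polynomial of degree at most $l$. With the
substitution $\tau=e^{i\pi x}$, the coefficient of $e^{-il\varphi}$ in $p_l$ is
\[
\frac1{i\pi l}\,\mathop{\rm Res}_{\tau=1}
\frac{\tau^{\,l-1-l\zeta/\pi}}{(\tau-1)^l}
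=\frac1{i\pi l}{l-1-l\zeta/\pi\choose l-1}.
\]
It can vanish only if $l\zeta/\pi$ is an integer, which is not so for
$l\le M$. Hence for $l\le M$ the function $p_l(\varphi)/\sin\varphi$ is a
polynomial in $\cos\varphi$ of degree exactly $l-1$. For $1\le j\le M$ the
numbers $\cos2j\zeta$ are distinct and $\sin2j\zeta\ne0$. By Vandermonde's
formula the matrix $(p_l(2j\zeta))_{l,j\le M}$ is invertible.

(b) Under \Eq{rat}, equation \Eq{dj} is a polynomial relation between $\xi$ and
$\tau_j=e^{i\pi d_j/2N}$. So ${\cal E}=\bC(\xi,\tau_1,\dots,\tau_m)$ is the
function field of a compact Riemann surface, and it contains the derivatives
of the $d_j$.

We use the Kolchin--Ostrowski theorem \cite{Ko}. It concerns elements of a
differential extension of ${\cal E}$, with the same constants, whose
derivatives lie in ${\cal E}$. If they are algebraically dependent over
${\cal E}$, then a nontrivial linear combination of them with constant
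coefficients lies in ${\cal E}$.

Suppose that $f=\sum a_jd_j\in{\cal E}$. The differential of $f$ is a linear
combination of the forms $d\tau_j/\tau_j$, so it has at most simple poles.
Hence $f$ has no poles and is constant. Its value at $\xi=0$ is zero, so all
$a_j$ vanish by (a). This proves (b).

(c) Fix a compact subinterval $I_0\subset I$ of positive length. For large $j$
the function $\sin2j\zeta(\xi)$ has a zero in $I_0$, and $d_j=0$ at this point.
Differentiating \Eq{dj} there, we find
\[
\left|\frac{d\,d_j}{d\xi}\right|\ge\frac{2j\xi}\pi\left|\frac{d\zeta}{d\xi}\right| .
\]
So the derivatives of the $d_j$ are unbounded on $I_0$, while $|d_j|<1$. This
cannot happen in a finite-dimensional space of smooth functions, where
differentiation is bounded in the maximum norm. $\Box$

\medskip
We can now prove the lower bound. Assume \Eq{ade}, apply Lemma 1, and fix
$\xi\in I$, to be chosen below. Let ${\cal F}$ be the field of formal series
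$\sum_\omega a_\omega(s)e^{-\omega s}$ with $a_\omega\in\bC(s)$, where the
exponents $\omega$ are real and only finitely many lie below any bound. The
constants of $d/ds$ in ${\cal F}$ are the complex numbers.

By Lemma 2 we may regard $\Z$ as an element of ${\cal F}$. Its equation holds
in ${\cal F}$ too. Indeed, the left side is a convergent series with polynomial
coefficients of bounded degree, and its first nonzero term would dominate as
$s\to\infty$.

Among the nonzero polynomials $P$ over $L$ that vanish on this formal series,
take one of least order $n_0\le n$, and then of least degree in $\Z^{(n_0)}$.
Then $\partial P/\partial\Z^{(n_0)}$ does not vanish on $\Z$. So the linearized
equation
\be{lin}
\sum_{i=0}^{n_0}\frac{\partial P}{\partial\Z^{(i)}}\;\frac{d^i\chi}{dq^i}=0
\ee
has at most $n$ solutions $\chi\in{\cal F}$ that are linearly independent over
$\bC$.

We construct solutions from two kinds of derivations of ${\cal F}$. Let
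$\ell:{\bf R}\to\bC$ be a $\bQ$-linear map with $\ell(1)=0$. Let ${\cal D}$ be
a derivation of the field $\bC$ that vanishes on $L$, extended to $\bC(s)$ by
${\cal D}s=0$. Define, term by term,
\be{twist}
\partial_\ell\left(be^{-\omega s}\right)=\ell(\omega)\,be^{-\omega s},\qquad
\partial_{\cal D}\left(be^{-\omega s}\right)
=({\cal D}b-sb\,{\cal D}\omega)\,e^{-\omega s}.
\ee
Both maps obey the Leibniz rule and commute with $d/ds$. Both annihilate $L$,
$q=s/2$ and $e^q=e^{s/2}$. Applying them to $P=0$, we see that
$\partial_\ell\Z$ and $\partial_{\cal D}\Z$ solve \Eq{lin}.

Let $J$ be the set of $j\ge1$ for which $\kappa_j$ is not a rational linear
combination of $1,\kappa_1,\dots,\kappa_{j-1}$. If $j\in J$, then $d_j\ne0$.
Also $\kappa_j$ is not a sum of two or more of the $\kappa_i$, since all
summands would have smaller indices. By Lemma 2 the coefficient of
$e^{-\kappa_js}$ in $\Z$ is
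\[
\gamma_j=-\Phi(0)^{-1/2}\,r_j/\kappa_j\ne0 .
\]
For $i\in J$ choose $\ell_i$ with $\ell_i(1)=0$ and
$\ell_i(\kappa_j)=\delta_{ij}$ for all $j\in J$. The coefficient of
$e^{-\kappa_js}$ in $\partial_{\ell_i}\Z$ is then $\delta_{ij}\gamma_j$. So
these solutions are linearly independent, and $|J|\le n$.

{\it Irrational $\zeta_0/\pi$.} By Lemma 3(a) or 3(c), the functions
$1,\kappa_1,\kappa_2,\dots$ span an infinite-dimensional space. There are
countably many rational linear combinations of them, and each one that is not
identically zero has countably many zeros in $I$. Choose $\xi$ outside all
these zeros. Then the numbers $1,\kappa_1,\kappa_2,\dots$ span an
infinite-dimensional space over $\bQ$, so $J$ is infinite. This contradicts
$|J|\le n$. Hence $n(\zeta_0)=\infty$.

{\it Rational $\zeta_0/\pi=p/N$.} Here $\cot\zeta_0$ is algebraic, so
$\zeta(\xi)\equiv\zeta_0$ and $L$ is algebraic over $\bQ(\xi/\pi)$. By Lemma
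3(b) and the transcendence of $\pi$, the numbers
\[
\pi,\ \xi,\ d_1(\xi),\ \dots,\ d_m(\xi)
\]
are algebraically independent over $\bQ$ for all but countably many
$\xi\in I$. Fix such a $\xi$. Then $1,\dots,m\in J$, and
$\xi,\kappa_1,\dots,\kappa_m$ are algebraically independent over $L$. Hence
there are derivations ${\cal D}_0,\dots,{\cal D}_m$ of $\bC$, vanishing on $L$,
with
\[
{\cal D}_i\,\xi=\delta_{i0},\qquad {\cal D}_i\,\kappa_j=\delta_{ij}
\qquad(0\le i\le m,\ 1\le j\le m).
\]
Suppose that
\[
\sum_{i=0}^mx_i\,\partial_{{\cal D}_i}\Z+\sum_{i=1}^mz_i\,\partial_{\ell_i}\Z=0,
\qquad x_i,z_i\in\bC .
\]
For $1\le j\le m$ the coefficient of $se^{-\kappa_js}$ is $-x_j\gamma_j$, so
$x_j=0$. The constant term is $x_0\,{\cal D}_0\Phi(0)^{-1/2}$. Since
$\Phi(0)=1-\xi(1-2p/N)$ and $2p\ne N$, this gives $x_0=0$. The
$\partial_{\ell_i}\Z$ are independent, so all $z_i$ vanish as well.

Thus \Eq{lin} has $2m+1$ independent solutions, and $n\ge2m+1$. Together with
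the upper bound of section 2, this proves Theorem 2.

\medskip
The two halves of the argument rest on different facts. Apart from the
formulas for the magnetization, section 2 needs only the following:

a) the operator $1-\hat k$ is invertible;

b) its kernel is an even analytic function of $\lambda-\mu$;

c) the commutator with $e^{2N\lambda}$ has the finite-rank form \Eq{comm},
with $c_{\bar\jmath}=-c_j$ and $c_1\ne0$.

\noindent
Theorem 1 therefore carries over, with $c_j$ replaced by $\xi c_j$, to the
kernel $\xi k$ for $0<\xi<1$. Section 3 depends on the explicit symbol
\Eq{symb} and on the transcendence of $\pi$. It concerns the phases as
functions of $q$ for $|\Delta|<1$. We make no claim for $|\Delta|\ge1$, nor
about the magnetization as a function of $h$ at irrational $\zeta/\pi$.

\end{document}
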